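# IMAGINARY QUADRATIC FIELDS WITH 2-CLASS FIELD TOWER OF LENGTH AT MOST 2

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We determine all imaginary quadratic number fields $k$ whose 2-class field tower has length at most 2. Nothing is assumed about the 2-class group of $k$ or about the signs of the prime discriminants dividing $\operatorname{disc}k$.

## 1. Introduction

For a number field $K$, write $\mathrm{Cl}_2(K)$ for its 2-class group, $h(K)$ and $h_2(K)$ for its class number and 2-class number, and $E_K$ for its unit group. Let $K^1$ be the Hilbert 2-class field of $K$ in the wide sense, and put $K^0=K$, $K^{n+1}=(K^n)^1$ and $K^\infty=\bigcup K^n$. The length of the 2-class field tower is the least $n$ with $K^n=K^{n+1}$.

Let $k$ be imaginary quadratic. Its tower is infinite once $\operatorname{rank}\mathrm{Cl}_2(k)\ge5$, by the Golod–Shafarevich theorem (see [15]), and the towers of length at most 1 are known [11]. Benjamin, Lemmermeyer and Snyder set out to list the towers of length 2 by deciding when $\operatorname{rank}\mathrm{Cl}_2(k^1)\le2$. They treated cyclic $\mathrm{Cl}_2(k^1)$ in [1], class groups of type $(2,2^m)$ in [2], and type $(2,2,2)$ in [3]; for type $(4,4)$ see [4].

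The main theorem of [3] assumes that $\mathrm{Cl}_2(k)\simeq(2,2,2)$ and that three of the prime discriminants dividing $\operatorname{disc}k$ are negative. It shows that $k^2=k^3$ exactly when $\mathrm{Cl}_2(k^1)$ has rank 2, and expresses this by Kronecker symbols. For larger rank, individual towers were computed by Bush [6], Nover [14] and Mayer [13]. Bush found that $\mathbb Q(\sqrt{-2379})$ has length 2 although $\operatorname{rank}\mathrm{Cl}_2(k^1)\geq3$, so the rank alone cannot settle the question.

In this article we remove both hypotheses of [3] and decide for every imaginary quadratic field whether $k^2=k^3$. We do not address whether the longer towers are finite.

We work in $\operatorname{Gal}(k^\infty/\mathbb Q)$, which is generated by involutions. Section 3 describes its central extensions, following Fröhlich [8] and Koch [10], and gives a criterion for the tower to stop. Section 4 recalls the classical obstruction, coming from units, to unramified central extensions, and shows when it vanishes on the units fixed by an involution. This produces nontrivial elements of $\operatorname{Gal}(k^3/k^2)$. Sections 5–7 go through the possible discriminants, and Section 8 treats two families that need the theory of powerful 2-groups.

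## 2. The Main Results

Write $\operatorname{disc}k=d_1\cdots d_t$ as a product of prime discriminants, and let $p_i$ be the prime dividing $d_i$. Let $L=\mathbb Q(\sqrt{d_1},\dots,\sqrt{d_t})$ be the genus field and $L^+=L\cap\mathbb R$. The rank of $\mathrm{Cl}_2(k)$ is $t-1$, and $k^1=k^2$ if $t\le2$.

In two families, $\mathrm{Cl}_2(k)$ has type $(2^m,2^n)$ or $(2,2^m,2^n)$ with $2\le m\le n$. For these we need the condition
$$h_2(k^1\cap\mathbb R)<2^m.\tag{$*$}$$

**Theorem 1.** *If $\operatorname{rank}\mathrm{Cl}_2(k)\ge4$, then $k^2\ne k^3$. If $\operatorname{rank}\mathrm{Cl}_2(k)=3$, number the $d_i$ so that $d_1,d_2,d_3$ have the same sign. Then $k^2=k^3$ if and only if at most one of $p_1,p_2,p_3$ splits in $\mathbb Q(\sqrt{d_4})$ and one of the following holds:*

(a) *$d_4>0$, and there is no $l\le3$ with $(d_l/p_i)=+1$ for all $i\ne l$;*

(b) *$d_4<0$, and $\mathbb Q(\sqrt{d_1},\sqrt{d_2},\sqrt{d_3})$ has odd class number;*

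(c) *$d_4<0$, $(d_i/p_j)=-1$ for all $i\neq j$, and $(*)$ holds.*

**Theorem 2.** *Let $\operatorname{rank}\mathrm{Cl}_2(k)=2$. Then $k^2=k^3$ unless, for some numbering, $d_1,d_2>0>d_3$ and $k$ belongs to one of the cases of Table 1. In those cases, $k^2=k^3$ if and only if the condition in the last column holds.*

TABLE 1

| case | $(d_1/p_2)$ | $(d_1/p_3)$ | $(d_2/p_3)$ | condition |
|---|---|---|---|---|
| A | $+1$ | $+1$ | $-1$ | $h(\mathbb Q(\sqrt{d_1d_2}))\equiv2\bmod4$ |
| B | $-1$ | $+1$ | $+1$ | $(\varepsilon,d_3)_{\mathfrak q}=-1$ for three of the four primes $\mathfrak q$ of $L^+$ above $p_3$ |
| C | $+1$ | $+1$ | $+1$ | $p_2$ does not split completely in $K_{13}$, and $(*)$ holds |

Here $(\,,)_{\mathfrak q}$ is the Hilbert symbol and $\varepsilon$ is any unit of $L^+$ that is negative at exactly one real place; such units exist in case B. The field $K_{13}$ is the unramified cyclic quartic extension of $\mathbb Q(\sqrt{d_1d_3})$.

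The first corollary settles the fields of type $(2,2,2)$ that are not covered by the main theorem of [3].

**Corollary 1.** *Suppose that $\mathrm{Cl}_2(k)\simeq(2,2,2)$ and $d_1,d_2,d_3>0$. Then $k^2=k^3$ if and only if, for some ordering of $d_1,d_2,d_3$,*
$$(d_1/p_2)=(d_1/p_3)=(d_4/p_1)=(d_4/p_2)=-1,\qquad (d_2/p_3)=(d_4/p_3)=+1,$$
*and $h(\mathbb Q(\sqrt{d_2d_3}))\equiv 2\bmod 4$.*

There are infinitely many such fields, among them $\mathbb Q(\sqrt{-3315})$. All have $\operatorname{rank}\mathrm{Cl}_2(k^1)\ge3$ by [3, Theorem 2], so the rank criterion of [3] does not extend to them. It does extend to the fields of [2]:

**Corollary 2.** *If $\mathrm{Cl}_2(k)\simeq(2,2^m)$, then $k^2=k^3$ if and only if $\operatorname{rank}\mathrm{Cl}_2(k^1)\le2$.*

## 3. Central Extensions and Quadratic Forms

Put $\Omega=k^\infty$, $\Gamma=\operatorname{Gal}(\Omega/\mathbb Q)$, $\Gamma_F=\operatorname{Gal}(\Omega/F)$ and $G=\Gamma_k$. Then $k^2=k^3$ means $G''=1$. For a pro-2 group $U$, let $U^n$ be the closed subgroup generated by the $n$th powers. By genus theory, $\Phi=\Gamma_L$ satisfies $\Phi=\Gamma'=\Gamma^2=G^2$. Let $c$ be complex conjugation, and put $\Phi^+=\Gamma_{L^+}=\langle\Phi,c\rangle$. Quadratic characters take values in $\mathbb F_2$.

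A decomposition group at $p_i$ is generated by an involution $\tau_i$, which generates the inertia group, and a Frobenius element $\varphi_i\in G$ commuting with $\tau_i$. We call the conjugates of $\tau_1,\dots,\tau_t,c$ *inertia elements*. Thus $\mathrm{Cl}_2(F)$ is the quotient of $\Gamma_F^{\rm ab}$ by the inertia elements in $\Gamma_F$.

The $\tau_i$ form a basis of $V=\Gamma/\Phi$, and $c=\sum_{d_i<0}\tau_i$ in $V$. Let $x_1,\dots,x_t$ be the dual basis, and call a linear form *real* if it vanishes at $c$. For $i\ne j$ put $a_{ij}=x_j(\varphi_i)$, so that $(d_j/p_i)=(-1)^{a_{ij}}$. If $d_i,d_j\neq-4$, then $a_{ij}\ne a_{ji}$ exactly when $d_i,d_j<0$. If $d_j=-4$, then $a_{ij}=1$ exactly when $d_i<0$.

View $\xi\in H^2(\Gamma,\mathbb F_2)$ as a central extension. For an involution $s$, let $\xi(s)\in\mathbb F_2$ be the square of a lift of $s$. Let $o_i(\xi)\in\mathbb F_2$ be the commutator of lifts of $\tau_i$ and $\varphi_i$. The next lemma is a form of the Fröhlich–Koch presentation.

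**Lemma 1.** *Suppose that $\xi(\tau_i)=0$ for all $i$. Then*
$$\sum_{d_i\ne-4}o_i(\xi)=\xi(c),\tag{1}$$
*and $\xi=0$ if and only if all $o_i(\xi)$ vanish.*

*Proof.* At $p_i$, the class $\xi$ comes from $\operatorname{Gal}(\mathbb Q_{p_i}^{\rm nr}(\sqrt{d_i})/\mathbb Q_{p_i})=\mathbb Z/2\times\hat{\mathbb Z}$. There it is $o_i(\xi)$ times the cup product of $x_i$ and the unramified quadratic character. Its invariant in the Brauer group is therefore $o_i(\xi)$ if $d_i\ne-4$, and $0$ if $d_i=-4$. The invariant is $\xi(c)$ at infinity and $0$ elsewhere. This gives (1).

If all $o_i(\xi)$ vanish, the Brauer class is trivial, so $\operatorname{Gal}(\bar{\mathbb Q}/\mathbb Q)\to\Gamma$ lifts to the extension. At each prime there is also a local lift that is unramified over $k$. After twisting by a quadratic Dirichlet character, the global lift agrees with the local ones on inertia. It then factors through $\Gamma$. □

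**The space $P$.** Identify $H^2(V,\mathbb F_2)$ with the quadratic forms $Q$ on $V$, and let $b_Q$ be the polar form of $Q$. The inflation of $Q$ has $\xi(s)=Q(s)$ and $o_i=b_Q(\tau_i,\varphi_i)$. By Lemma 1, the kernel of inflation is
$$P=\Big\{\sum_{i<j}q_{ij}x_ix_j\ :\ \sum_{j\ne i}a_{ij}q_{ij}=0\text{ for all }i\Big\}\qquad(q_{ji}=q_{ij}).$$
Transgression identifies $P$ with the $\Gamma$-invariant quadratic characters $y_Q$ of $\Phi$, where
$$y_Q(g^2)=Q(g),\qquad y_Q([g,h])=b_Q(g,h).$$
In particular $Q(c)=0$. If $g\notin\Phi$ and $Q(g)=0$, then $y_Q$ extends to a quadratic character of $\langle\Phi,g\rangle$.

The restriction of $y_Q$ to $G'$ vanishes if and only if $\partial Q=0$, where $\partial Q$ denotes the restriction of $b_Q$ to $G/\Phi$. We use the coordinates
$$(\partial Q)_{ijl}=b_Q(\tau_i+\tau_j,\tau_i+\tau_l)=q_{ij}+q_{il}+q_{jl}.$$

Let $D_n$ be the dihedral group of order $2n$. If $a_{ij}=a_{ji}=0$, then $x_ix_j\in P$. In that case there is a surjection $\Gamma\to D_4$ that sends $\tau_i,\tau_j$ to generating reflections and the other $\tau_l$ to $1$. On $\Phi$ it induces $y_{ij}:=y_{x_ix_j}$. It cuts out the cyclic quartic extension $K_{ij}$ of $\mathbb Q(\sqrt{d_id_j})$ unramified at the finite primes.

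Put $P^+=\{Q\in P:b_Q(c,\cdot)=0\}$. Since $c\notin G$, the map $\partial$ is injective on $P^+$. For $Q\in P^+$, let $\chi_Q$ be the extension of $y_Q$ to $\Phi^+$ with $\chi_Q(c)=0$. These are exactly the $\Gamma$-invariant quadratic characters of $\Phi^+$ that vanish at $c$.

**Lemma 2.** *The class number $h(L^+)$ is even if and only if $\chi_Q$ is unramified for some nonzero $Q\in P^+$. If more than one $d_i$ is negative, every $\chi_Q$ is unramified. If only $d_t$ is negative, $\chi_Q$ is unramified if and only if $y_Q(c\tau_t)=0$.*

*Proof.* If the space of unramified quadratic characters of $\Phi^+$ is nonzero, the pro-2 group $\Gamma$ fixes a nonzero element of it. The inertia elements in $\Phi^+$ are the conjugates of $c$, together with those of $\tau_t$ when only $d_t$ is negative. □

Suppose that only $d_t$ is negative. Then $P^+$ consists of the forms in $P$ not involving $x_t$, and $h(L^+)$ is even if $\dim P^+\ge2$. If $P^+=\langle x_ix_j\rangle$, then
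$$h(L^+)\text{ is odd}\iff K_{ij}\text{ is not real}\iff h(\mathbb Q(\sqrt{d_id_j}))\equiv2\bmod4.\tag{2}$$

**Lemma 3.** (a) *If $\Gamma$ acts trivially on $\Phi/\Phi^2$, then $\Phi$ has rank $\dim P$ and is powerful, that is, $\Phi'\subseteq\Phi^4$.*

(b) *Otherwise there are a quadratic character $\psi$ of $\Phi$ and a nonzero linear map $V\to P$, $g\mapsto Q_g$, with $\psi^g+\psi=y_{Q_g}$. For any such $\psi$, the forms $Q_i=Q_{\tau_i}$ satisfy the polynomial identity*
$$x_1Q_1+\dots+x_tQ_t=0.\tag{3}$$
*In particular $Q_i$ does not involve $x_i$. If $h(L^+)$ is odd, then $Q_c=0$.*

*Proof.* (a) Put $S=\Phi^4(\Phi')^2[\Phi',\Phi]$. The automorphisms of $\Phi/S$ that are trivial on $\Phi/\Phi^2$ form an elementary abelian group. Hence $\Phi=\Gamma^2$ acts trivially on $\Phi/S$. So $\Phi'\subseteq S$, which implies $\Phi'\subseteq\Phi^4$.

(b) Take a non-invariant $\psi$ that is invariant modulo the invariant characters. The cocycle $\sum x_i\otimes y_{Q_i}$ is the coboundary of $\psi$, so it vanishes in $H^1(V,H^1(\Phi,\mathbb F_2))$. The Hochschild–Serre differential maps it to $\sum x_iQ_i\in H^3(V,\mathbb F_2)$, which proves (3). The coefficient of $x_i^2x_j$ in (3) is that of $x_ix_j$ in $Q_i$. Finally, if $h(L^+)$ is odd, then $c$ inverts $\mathrm{Cl}_2(L)=\Phi/\Phi'$, so $\psi^c=\psi$. □

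**Lemma 4.** *Suppose that $c$ inverts $\Phi/\Phi'$.*

(a) *If $\Phi'\neq1$, there is a $\Gamma$-invariant function of degree exactly $2$ on the affine $\mathbb F_2$-space $c\Phi/\Phi^2$ that vanishes at all involutions of $c\Phi$.*

(b) *If $\Gamma$ acts trivially on $\Phi/\Phi^2$ and the commutators $[c,g]$ span a subspace of codimension at most $1$, then $\Phi'=1$.*

*The same holds in any quotient of $\Gamma$ by a normal subgroup contained in $\Phi^2$.*

*Proof.* (a) Passing to a quotient, assume that $\Phi'$ has order 2. For $s\in c\Phi$ put $\kappa(s)=s^2\in\Phi'$. Then $\kappa$ is invariant and $\kappa(chh')=\kappa(ch)\kappa(ch')[h,h']$. So $\kappa(s)$ depends only on $s$ modulo $\Phi^2$, and $\kappa$ is quadratic with nonzero polar form.

(b) The orbits of $\Gamma$ on $c\Phi/\Phi^2$ are the cosets of the given subspace, so every invariant function is affine. □

If $h(L^+)$ is odd, then $\Phi^+$ is generated by its inertia elements, which form at most two conjugacy classes of $\Gamma$. Lemma 4(b) therefore gives:
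$$\text{if $h(L^+)$ is odd and $\Gamma$ acts trivially on $\Phi/\Phi^2$, then $\Phi$ is abelian.}\tag{4}$$
Whenever $\Phi$ is abelian we have $G''=1$.

**A wreath product.** Let $\Delta=\mathbb F_2^2$, let $B=\mathbb F_2[\Delta]$ have basis $(e_g)_{g\in\Delta}$, and put $T=B\rtimes\Delta$ and $w=\sum e_g$. The *weight* of a vector in $B$ is its number of nonzero coordinates, and $B_0$ is the subspace of even weight.

Suppose that $x_la,\,x_lb\in P$ for independent linear forms $a,b$. Then $a$ and $b$ vanish at $\tau_l$ and $\varphi_l$. Put $g_i=(a(\tau_i),b(\tau_i))\in\Delta$. The group $T/\langle w\rangle$ is a central extension of $\mathbb F_2\times\Delta$ by $B_0/\langle w\rangle$, and its class pulls back under $(x_l,a,b)$ to $(x_la,x_lb)$. Hence there is a homomorphism
$$\bar\pi:\Gamma\to T/\langle w\rangle,\qquad \tau_l\mapsto e_0,\quad \tau_i\mapsto g_i\ \ (i\ne l).$$
Let $\xi_T\in H^2(\Gamma,\mathbb F_2)$ be the pullback of the extension $T$. Then all $\xi_T(\tau_i)$ vanish and $o_l(\xi_T)=0$. If $a,b$ are real, then also $\xi_T(c)=0$.

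**Lemma 5.** *Let $F\subseteq L$ be a field such that $a,b$ vanish on $\Gamma_F$. Suppose that $\xi_T$ is the inflation of a form that lies in the ideal $(a,b)$, or is a polynomial in characters vanishing on $\Gamma_F$. Then there is a $\Gamma$-equivariant homomorphism $\pi=(\psi_g)_{g\in\Delta}:\Gamma_F\to B$, where $\Gamma$ acts on $B$ through $(a,b)$, such that the weight of $\pi(h)$ is $x_l(h)$ modulo $2$. If $g_j\ne0$, then $\psi_0$ and $\psi_{g_j}$ are linearly independent on $G'$.*

*Proof.* Twisting $\bar\pi$ by a homomorphism $V\to B_0/\langle w\rangle$ changes $\xi_T$ by an arbitrary quadratic form in $(a,b)$. So in the first case a twist of $\bar\pi$ lifts to $T$. In the second case $\bar\pi$ has a set-theoretic lift whose factor set vanishes whenever one argument lies in $\Gamma_F$. In both cases let $\pi$ be the restriction of the lift to $\Gamma_F$.

Choose $i$ with $g_i\ne0,g_j$. Then $\pi([\tau_l\tau_j,\tau_l\tau_i])\equiv e_{g_j}+e_{g_i}\bmod w$. So $\psi_0$ and $\psi_{g_j}$ differ on $G'$. Being conjugate, both are nonzero there. □

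We may add $\chi\cdot w$ to $\pi$, for any invariant quadratic character $\chi$ of $\Gamma_F$. This preserves the conclusions of Lemma 5 and interchanges the weights 1 and 3 wherever $\chi=1$.

## 4. Units and Commutators

Let $k\subseteq K\subseteq\Omega$ be a number field, with absolute Galois group $\mathfrak G_K$. Let $\xi$ be the class of a central extension $\tilde\Gamma_K$ of $\Gamma_K$ by a finite group $Z\subset\mathbb Q_2/\mathbb Z_2$.

By Tate's theorem, $H^2(\mathfrak G_K,\mathbb Q/\mathbb Z)=0$ (see [16, §6]). So the fibre product $\tilde{\mathfrak G}_K=\tilde\Gamma_K\times_{\Gamma_K}\mathfrak G_K$ has a character $\Lambda$ with values in $\mathbb Q_2/\mathbb Z_2$ that is the identity on $Z$. The group $\mathfrak G_\Omega$ embeds normally in $\tilde{\mathfrak G}_K$ by $g\mapsto(1,g)$, and it contains all inertia groups of $\mathfrak G_K$. The restriction of $\Lambda$ to the inertia group at a prime $\mathfrak p$ is invariant under the decomposition group, and so defines a character $\lambda_{\mathfrak p}$ of the local units. Put
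$$\langle\xi,\varepsilon\rangle_K=\sum_{\mathfrak p}\lambda_{\mathfrak p}(\varepsilon)\qquad(\varepsilon\in E_K).$$
By Artin reciprocity this is independent of $\Lambda$. It is a homomorphism in each variable. Parts (a) and (b) below belong to the classical theory of central extensions, cf. [8].

**Proposition 1.** (a) *If $\langle\xi,E_K\rangle_K=0$, then $Z\cap\tilde\Gamma_K'=1$. In particular, commuting elements of $\Gamma_K$ have commuting lifts.*

(b) *For $K\subseteq K_1\subseteq\Omega$ we have $\langle\operatorname{res}\xi,\varepsilon\rangle_{K_1}=\langle\xi,N_{K_1/K}\varepsilon\rangle_K$.*

(c) *Let $[K:F]=2$. Suppose that $\tilde\Gamma_K$ is the preimage of $\Gamma_K$ in an extension of $\Gamma_F$ by $Z$ in which the elements outside $\tilde\Gamma_K$ invert $Z$, and in which all inertia elements of $\Gamma_F$ lift to involutions. Then $\langle\xi,E_F\rangle_K=0$.*

*Proof.* (a) Since $K$ is totally complex, $\sum\lambda_{\mathfrak p}$ extends to an idèle class character of 2-power order. Subtract this character from $\Lambda$. Then $\Lambda$ is unramified on $\mathfrak G_\Omega$, hence trivial there. So it is a character of $\tilde\Gamma_K$ that is injective on $Z$.

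(b) Restrict $\Lambda$ and use the functoriality of the local reciprocity maps.

(c) Form $\tilde{\mathfrak G}_F$ in the same way, and let $\omega$ be the composite of $\Lambda$ with the transfer from $\tilde{\mathfrak G}_F$ to $\tilde{\mathfrak G}_K^{\rm ab}$. The transfer kills $Z$, so $\omega$ is a character of $\mathfrak G_F$.

Let $g$ lie in an inertia group of $\mathfrak G_F$ at a finite or infinite place $v$. If $g\notin\mathfrak G_K$, it lifts to $(\tilde s,g)$ with $\tilde s^2=1$, and this has transfer $(1,g^2)$. If $g\in\mathfrak G_K$, it lifts to $(1,g)$, with transfer $(1,gg^\sigma)$. Here $\sigma\notin\mathfrak G_K$, and we take $\sigma$ in the decomposition group if $v$ does not split.

Hence $\omega$ is trivial at the real places. At a finite place the transfer corresponds to the inclusion of local fields, so $\omega_v(\varepsilon)=\sum_{\mathfrak p\mid v}\lambda_{\mathfrak p}(\varepsilon)$ for $\varepsilon\in E_F$. The claim follows from $\sum_v\omega_v(\varepsilon)=0$. □

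**Lemma 6.** *Let $F\subseteq L^+$ and $K=Fk$. Then $E_K/E_F$ is cyclic. Its order is odd if $K=F(\sqrt\delta)$ for an integer $\delta$ having odd valuation at a prime unramified in $F$. If $-4$ is the only negative $d_i$, then $\langle\sqrt{-1}\rangle E_{L^+}$ has odd index in $E_L$.*

*Proof.* The map $\varepsilon\mapsto\varepsilon/\bar\varepsilon$ embeds $E_K/E_F$ in the roots of unity of $K$. A unit with image $-1$ lies in $\sqrt\delta\,F^\times$, and a unit with image $\sqrt{-1}$ lies in $(1+\sqrt{-1})F^\times$. Valuations exclude these in the respective cases. □

We need two more observations. First, suppose that $d_t=-4$ is the only negative $d_i$, and let $j<t$. Then $c\tau_j\in G$ sends $\sqrt{-1}$ to its inverse. By Proposition 1(b),
$$\langle\xi,\sqrt{-1}\rangle_L=0\quad\text{if $\xi\in H^2(\Phi,\mathbb F_2)$ extends to }\langle\Phi,c\tau_j\rangle.\tag{5}$$

Second, let $\psi$ be a quadratic character of $\Phi$ and let $g\notin\Phi$. Induction gives a homomorphism $\langle\Phi,g\rangle\to\mathbb Z/2\wr\mathbb Z/2=D_4$ that is $(\psi,\psi^g)$ on $\Phi$. Pulling back the extension $D_8\to D_4$ (this is the Evens norm of $\psi$), we find:
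$$\psi\cup\psi^g\text{ extends to a class $\xi$ on $\langle\Phi,g\rangle$ with $\xi(s)=0$ for all involutions $s\notin\Phi$.}\tag{6}$$

Call two quadratic characters $\chi,\chi'$ of $\Gamma_F$ *separated* if they are linearly independent on $G'$ and $\chi(s)\chi'(s)=0$ for every inertia element $s\in\Gamma_F$.

**Lemma 7.** *Let $F\subseteq L^+$, and let $\chi,\chi'$ be separated characters of $\Gamma_F$. Then $\langle\chi\cup\chi',E_F\rangle_{Fk}=0$. If $\langle\chi\cup\chi',E_{Fk}\rangle_{Fk}=0$, in particular if $(E_{Fk}:E_F)$ is odd, then $G''\ne1$.*

*Proof.* The first claim is Proposition 1(c). The commutator of lifts of $g,h$ is $\chi(g)\chi'(h)+\chi(h)\chi'(g)$, which is nonzero for some $g,h\in G'$. By Proposition 1(a), these $g$ and $h$ do not commute. □

**Lemma 8.** *Suppose that only $d_t$ is negative, and that Lemma 5 applies with $l=t$ and $F=L^+$. Then $G''\ne1$ if $\pi(c)$ and $\pi(\tau_t)$ have the same weight. This can be arranged if $h(L^+)$ is odd and $P^+\ne0$.*

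*Proof.* Adding $x_tw$ if necessary, assume that both weights are 1. Choose $j$ with $g_j\neq0$. Then $\psi_0$ and $\psi_{g_j}=\psi_0^{c\tau_j}$ are separated. Apply Lemmas 6 and 7, using (5) and (6) if $d_t=-4$.

If $h(L^+)$ is odd and $0\ne Q\in P^+$, then $\chi_Q(c)\ne\chi_Q(\tau_t)$ by Lemma 2. So adding $\chi_Qw$ changes exactly one of the two weights. □

## 5. Fields with $\operatorname{rank}\mathrm{Cl}_2(k)\ge4$

**Proposition 2.** *If $t\ge5$, then $G''\ne1$.*

*Proof.* If more than one $d_i$ is negative, then $\dim P^+\ge\binom t2-t-(t-1)\ge1$. If only one is negative, then $\dim P^+\ge\binom{t-1}2-(t-1)\ge2$. By Lemma 2 there is in both cases an unramified $\chi_{Q_0}$ with $\partial Q_0\ne0$.

We claim that $\dim\partial P\ge3$. Let $r$ be the dimension of the span of the $\varphi_i$ in $G/\Phi$. An alternating form $b$ on $G/\Phi$ lies in $\partial P$ if and only if there is a linear form $\ell$ on $G/\Phi$ with
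$$\ell(\varphi_i)=b(\tau_i+\tau_t,\varphi_i)\quad\text{for all }i.$$
This imposes at most $t-r$ conditions on $b$, so $\dim\partial P\ge\binom{t-1}2-t+r$. The claim follows unless $t=5$ and $r\le1$. In that case $\partial P$ contains all forms having the $\varphi_i$ in their radical, and these form a space of dimension at least 3.

Each $y_Q$ extends to $\Phi^+$. By Proposition 1(c), $Q\mapsto\langle\chi_{Q_0}\cup y_Q,\cdot\,\rangle_L$ maps $P$ linearly to $\operatorname{Hom}(E_L/E_{L^+},\mathbb F_2)$, which has dimension at most 1. So the kernel contains a form $Q$ with $\partial Q\notin\langle\partial Q_0\rangle$, and Lemma 7 applies. □

## 6. Fields with $\operatorname{rank}\mathrm{Cl}_2(k)=3$

### 6.1. Three negative prime discriminants.

Let $d_1,d_2,d_3<0<d_4$.

**Proposition 3.** *If two of $p_1,p_2,p_3$ split in $\mathbb Q(\sqrt{d_4})$, or if there is an $l\le3$ with $a_{il}=0$ for all $i\ne l$, then $G''\ne1$. Otherwise $\Phi$ is abelian.*

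*Proof.* Suppose that $p_1,p_2$ split in $F=\mathbb Q(\sqrt{d_4})$. Then $x_1x_4,x_2x_4\in P$. For $j=1,2$, the map $\Gamma\to D_4$ attached to $x_jx_4$ sends $\Gamma_F$ onto a four-group with basis $\tau_j,\tau_j^{\tau_4}$. Let $\chi_j$ be one of its two coordinates, chosen so that $\chi_1(c)=0$ and $\chi_2(c^{\tau_4})=0$.

The character $\chi_j$ kills the conjugates of $\tau_i$ for $i\ne j,4$. It restricts to $y_{j4}$ on $\Phi$, and $\partial(x_1x_4),\partial(x_2x_4)$ are independent. So $\chi_1,\chi_2$ are separated, and $G''\ne1$ by Lemmas 6 and 7.

From now on assume that at most one of $p_1,p_2,p_3$ splits in $\mathbb Q(\sqrt{d_4})$. The conditions $b_Q(c,\cdot)=0$ and $Q(c)=0$ force a nonzero $Q\in P^+$ to have the form $x_4(x_i+x_j)$. This would give $a_{i4}=a_{j4}=0$. Hence $P^+=0$ and $h(L^+)$ is odd.

Suppose that $a_{13}=a_{23}=a_{43}=0$. Then $d_3\ne-4$, $a_{31}=a_{32}=1$ and $a_{34}=0$, whence $a_{14}=a_{24}=1$. We can form $\xi_T$ with $l=3$, $a=x_1+x_2$ and $b=x_4$. By adding a combination of $x_1x_4$ and $x_2x_4$ to $\xi_T$ we achieve $o_1=o_2=o_3=0$, and then $o_4=0$ by (1).

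Thus Lemma 5 applies to $F=\mathbb Q(\sqrt{d_1d_2},\sqrt{d_4})$. The inertia elements in $\Gamma_F$ are the conjugates of $\tau_3$ and $c$. Adding multiples of $x_1w$ and $x_3w$, we give them all weight 1. Then $\psi_0$ and $\psi_{g_4}$ are separated. As $Fk=F(\sqrt{d_3})$, Lemmas 6 and 7 give $G''\ne1$.

Finally, suppose that $\Phi$ is not abelian. By (4) and Lemma 3 there is a nonzero map $g\mapsto Q_g$ on $V/\langle c\rangle$ satisfying (3). Differentiating (3) in the direction $c$ shows that $(g,h)\mapsto b_{Q_g}(c,h)$ is an alternating form on this 3-dimensional space. A nonzero $g$ in its radical has $Q_g\in P^+=0$.

In a suitable basis, (3) therefore reads $aQ+bQ'=0$, with $a,b$ real and independent. So $Q=xb$ and $Q'=xa$ for a linear form $x\ne0$, and $x(c)=1$ because $P^+=0$. The forms $a,b$ vanish at $c$ and at every $\tau_i$ with $x(\tau_i)=1$. Since $c$ and any two $\tau_i$ are independent, we get $x=x_l$ and $\langle a,b\rangle=\langle x_i+x_j,x_4\rangle$, where $\{i,j,l\}=\{1,2,3\}$. Now $xa,xb\in P$ gives $a_{il}=a_{jl}=a_{4l}=0$. □

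*Numerical examples.* The fields of discriminant $-4935=(-3)(-7)(-47)\cdot5$ and $-3795=(-3)(-23)(-11)\cdot5$ both have 4-rank 1. The first has $k^2=k^3$. The second does not, since $3$, $23$ and $5$ split in $\mathbb Q(\sqrt{-11})$.

### 6.2. One negative prime discriminant.

Let $d_1,d_2,d_3>0>d_4$. Join $i$ and $j$ by an edge if $a_{ij}=1$. This defines a graph on $\{1,2,3\}$, and on $\{1,2,3,4\}$ if $d_4\ne-4$.

The dimension of $P^+$ is the number of components of the graph on $\{1,2,3\}$. If that graph is connected, $P^+$ is spanned by $x_ix_j$ when the edge $ij$ is missing, and by $x_1x_2+x_1x_3+x_2x_3$ when no edge is missing. If $d_4=-4$, then $p_1,p_2,p_3$ all split in $\mathbb Q(\sqrt{d_4})$, and $x_4a\in P$ for every real $a$ with $a(\varphi_4)=0$.

**Proposition 4.** *Let $h(L^+)$ be odd. If two of $p_1,p_2,p_3$ split in $\mathbb Q(\sqrt{d_4})$, then $G''\ne1$. Otherwise $\Phi$ is abelian.*

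*Proof.* By Lemma 2, $\dim P^+=1$, so the graph on $\{1,2,3\}$ is connected.

If two of the primes split, there are independent real $a,b$ with $x_4a,x_4b\in P$. The class $\xi_T$ has $o_4=0$, and $o_1+o_2+o_3=0$ by (1). By connectedness, it has the same $o_i$ as a sum of monomials $x_ix_j$ with $i,j\le3$. So Lemmas 5 and 8 give $G''\ne1$.

Otherwise $d_4\ne-4$, and we may assume that $14$ and $24$ are edges. By (4) we need only consider the situation of Lemma 3(b). There $Q_4=0$, and (3) gives
$$\begin{aligned}Q_1&=v_1x_2x_3+u_3x_2x_4+u_2x_3x_4,\\ Q_2&=v_2x_1x_3+u_3x_1x_4+u_1x_3x_4,\\ Q_3&=v_3x_1x_2+u_2x_1x_4+u_1x_2x_4,\end{aligned}\qquad v_1+v_2+v_3=0.$$
Consider a form in $P$ in three variables. If the three indices form a triangle, its three coefficients are equal. Otherwise its coefficient on each edge is 0.

If $12$ is not an edge, then $u_1=u_2=0$, and $13$, $23$ are edges. This forces all $Q_i$ to vanish. So $12$ is an edge and $u_1=u_2=v_3$, and we may assume that $13$ is an edge. If $34$ is an edge, then $v_2=u_3=v_3$ and $v_1=0$, and $Q_1\in P$ again forces all $Q_i$ to vanish. So $34$ is not an edge, $v_2=u_3=0$, $v_1=v_3=1$, and $23$ is not an edge. The edges are thus
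$$12,\quad 14,\quad 24,\quad 13,\tag{7}$$
and the map $g\mapsto Q_g$ is uniquely determined:
$$Q_1=x_2x_3+x_3x_4,\qquad Q_2=x_3x_4,\qquad Q_3=x_1x_2+x_1x_4+x_2x_4.$$

Write $N=\Phi/\Phi^2$ additively, and let $I$ be the augmentation ideal of $\mathbb F_2[V]$. Then $\dim N/IN=\dim P=3$, and $\dim IN/I^2N=1$ by the uniqueness just proved.

The group $\Phi^+$ acts trivially on the affine space $c\Phi/\Phi^2$, and $\varphi_4\equiv\tau_1\tau_2$ fixes $\tau_4$. So the orbit of $\tau_4$ is an orbit of a four-group generated by $\tau_1$ and $\tau_3$. It consists of
$$\tau_4,\quad\tau_4+\alpha,\quad\tau_4+\beta,\quad\tau_4+\alpha+\beta+\nu,$$
where $\alpha=[\tau_4,\tau_1]$, $\beta=[\tau_4,\tau_3]$ and $\nu=(\tau_3-1)\alpha$. The element $\nu$ is the sum of these four points, hence invariant, and $\psi(\nu)=y_{Q_3}(\alpha)=1$. Therefore $IN=\langle\nu\rangle$, and $(g-1)n=y_{Q_g}(n)\nu$ for all $n\in N$.

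Since the inertia elements generate $\Phi^+$, the elements $\alpha,\beta,\nu,c\tau_4$ form a basis of $N$. The hyperplane $N_0=\langle\alpha,\beta,\nu\rangle$ is the kernel of $y_{23}$. From $Q_1+Q_2=x_2x_3$ we get $c^{\tau_1\tau_2}=c+\nu$, so the orbit of $c$ is all of $c+N_0$.

A function of degree at most 2 that vanishes on $c+N_0$ is affine on the parallel hyperplane $\tau_4+N_0$. The orbit of $\tau_4$ is an affine basis of that hyperplane. So such a function is zero if it vanishes on both orbits, and $\Phi'=1$ by Lemma 4(a). □

**Proposition 5.** *If $h(L^+)$ is even and some $a_{ij}$ is zero, then $G''\ne1$.*

*Proof.* Let $\chi_{Q_0}\neq0$ be unramified. By Lemmas 6 and 7 it suffices to find $Q\in P$ with $\partial Q\notin\langle\partial Q_0\rangle$. If $d_4=-4$, we also require $Q(\tau_j+\tau_4)=0$ for some $j\le3$. Then $y_{Q_0}$ and $y_Q$ both extend to $\langle\Phi,c\tau_j\rangle$, and (5) applies.

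If $\dim P^+\ge2$, take $Q\in P^+\setminus\langle Q_0\rangle$. Otherwise $(\partial Q_0)_{123}=1$. Then any $Q=x_4a\in P$ with $a\ne0,\ x_1+x_2+x_3$ will do, because $\partial Q\ne0$ and $(\partial Q)_{123}=0$. Such a form exists unless $d_4\ne-4$ and $4$ is joined to each of $1,2,3$. In that case we may assume that $12$ is the only missing edge, so $Q_0=x_1x_2$. Take $Q=x_1x_3+x_1x_4+x_3x_4$, for which $(\partial Q)_{134}=1$ while $(\partial Q_0)_{134}=0$. □

Propositions 2–5 prove Theorem 1, except when all $a_{ij}=1$. That case is treated in Section 8.

*Proof of Corollary 1.* The group $\mathrm{Cl}_2(k)$ is elementary if and only if $\Phi=G'$, that is, if and only if $\partial$ is injective on $P$. A 4-cycle in the graph gives a nonzero element of $P\cap\ker\partial$. Up to numbering, (7) is the only graph without a 4-cycle that is connected on $\{1,2,3\}$ and has two edges at $4$. For this graph $\partial$ is injective and $P^+=\langle x_2x_3\rangle$. Now use Propositions 4 and 5 and (2). □

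*Numerical examples.* Since $h(\mathbb Q(\sqrt{221}))=2$, Corollary 1 gives $k^2=k^3$ for $(d_1,d_2,d_3,d_4)=(p,17,13,-3)$, where $p\equiv5\bmod 2652$ is any prime.

## 7. Fields with $\operatorname{rank}\mathrm{Cl}_2(k)=2$

Let $t=3$. If $\Gamma$ acts nontrivially on $\Phi/\Phi^2$, then (3) gives an ordering $i,j,l$ of the indices with
$$Q_i=x_jx_l,\qquad Q_j=x_ix_l,\qquad Q_l=0.\tag{8}$$

If all $d_i$ are negative, then $P^+=0$, so $h(L^+)$ is odd. As (8) contradicts $Q_c=0$, the group $\Phi$ is abelian by (4).

Now let $d_1,d_2>0>d_3$. If at least two of the three symbols in Table 1 are $-1$, then (8) is impossible and $\dim P\le2$. So $\Phi$ is powerful of rank at most 2, and its subgroup $G'$ has rank at most 2 (see (P2) in Section 8). By Blackburn [5, Theorem 4], if a finite $p$-group and its commutator subgroup are both generated by two elements, then the commutator subgroup is abelian. Hence $G''=1$.

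In the remaining cases we use $\xi_T$ with $(a,b)=(x_i,x_j)$, where $\{i,j,l\}=\{1,2,3\}$, and denote it by $\xi_l$. In this extension, lifts of $\tau_i$ and of $h\in\Phi$ have commutator $y_{jl}(h)$. Indeed, both sides are invariant characters of $\Phi$, and they agree on the commutators of the generators. Writing $c=\tau_3h$, we obtain
$$\xi_1(c)=y_{12}(c\tau_3).\tag{9}$$

### 7.1. Case A.

Here $P^+=\langle x_1x_2\rangle$. By (2), the condition in Table 1 says that $h(L^+)$ is odd. If it holds, then (8) would force $l=1$ and $Q_c=Q_3\ne0$, so $\Phi$ is abelian by (4).

If $h(L^+)$ is even, then $\xi_1(c)=0$ by (9). Adding $x_2x_3$ to $\xi_1$ if necessary, we achieve $o_1=o_3=0$, and then $o_2=0$ by (1). Lemma 5 with $F=L$ gives a character $\psi=\psi_0$ of $\Phi$ such that $\psi$ and $\psi^c=\psi^{c\tau_1}$ are independent on $G'$.

By (6) and Proposition 1(c), $\psi\cup\psi^c$ pairs trivially with $E_{L^+}$. By (5), (6) and Lemma 6, it pairs trivially with $E_L$. As in Lemma 7, we conclude that $G''\ne1$.

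### 7.2. Case B.

Here $P^+=0$, so $x_3$ is the only nonzero invariant quadratic character of $\Phi^+$. Hence $\Phi^+$ is generated by the conjugates of $\tau_3$. It follows that $L^+$ has odd narrow class number, and so has units of all signatures.

By (1), $\xi_3$ has $o_1=o_2$ and $o_3=0$, so it is $0$ or $x_1x_2$. Lemma 5 gives $\pi:\Phi^+\to B$, and we may assume that $\pi(\tau_3)$ has weight 1. The conjugates of $\tau_3$ fall into four $\Phi^+$-classes, one for each prime $\mathfrak q$ above $p_3$. So $\pi$ identifies $\Phi^+/(\Phi^+)^2=\Phi^+/\Phi^2$ with $B$. Artin reciprocity, applied to $\pi$ and $\varepsilon$, shows that the weight of $\pi(c)$ is the number of $\mathfrak q$ with $(\varepsilon,d_3)_{\mathfrak q}=-1$.

If this weight is 1, then $G''\ne1$ by Lemma 8. If it is 3, the inertia elements cover all eight points of $c\Phi/\Phi^2$, and $\Phi$ is abelian by Lemma 4(a).

### 7.3. Case C.

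Here all $\varphi_i$ lie in $\Phi$, $\dim P=3$, and $P^+=\langle x_1x_2\rangle$. Applying (1) to $\xi_3$ gives a case of Rédei's reciprocity law:
$$\gamma:=y_{13}(\varphi_2)=y_{23}(\varphi_1).$$
We have $\gamma=0$ exactly when $p_2$ splits completely in $K_{13}$.

*Suppose that $\gamma=0$.* Then $\xi_3=0$, so $\bar\pi$ lifts to $\pi:\Gamma\to T$, and we may assume that $\pi(\tau_3)$ has weight 1. We show that $G''\ne1$. If $h(L^+)$ is odd, use Lemma 8. If $h(L^+)$ is even and $d_3\ne-4$, apply Lemma 7 to the unramified character $\chi_{x_1x_2}$ and $\psi_0$. These are independent on $G'$, because there the first is nonzero and invariant while the second is not invariant.

Let $d_3=-4$. For $i=1,2$, the prime of $\mathbb Q(\sqrt{-p_i})$ above $p_i$ is principal, so $y_{i3}(\varphi_i)=0$. Together with $\gamma=0$, this gives $\pi(\varphi_i)\in\langle w\rangle$.

View $T$ as a group of signed permutation matrices in $O(4)$, so that $w=-1$. Pull back the Pin cover in which reflections lift to involutions, and add multiples of $x_1^2$ and $x_2^2$ to obtain a class $\xi$ with all $\xi(\tau_i)=0$. Lifts of $-1$ commute with lifts of matrices of determinant 1, so $o_1(\xi)=o_2(\xi)=0$. Hence $\xi(c)=0$ by (1). Vectors of weight 3 lift to elements of order 4, so $\pi(c)$ has weight 1, and Lemma 8 applies.

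*Suppose that $\gamma=1$.* Then $\Gamma$ acts trivially on $\Phi/\Phi^2$. Indeed, (8) would give $y_{jl}(\varphi_i)=(\psi^{\tau_i}+\psi)(\varphi_i)=0$, and likewise $y_{il}(\varphi_j)=0$, while one of $i,j$ is 1 or 2. Moreover, (1) and (9) applied to $\xi_1$ show that
$$\text{if $\gamma=1$ and $d_3=-4$, then $h(L^+)$ is odd.}\tag{10}$$
This proves Theorem 2, except in case C with $\gamma=1$.

*Proof of Corollary 2.* One direction is Blackburn's theorem. Conversely, let $G''=1$. Case C has 4-rank 2, so by the above either $\operatorname{rank}G'\le2$ or $\Phi$ is abelian. In the second case write $G=\langle g,s\rangle$ with $s^2\in G'$. The $\mathbb F_2[G/\Phi]$-module $\bar M=G'/(G')^2$ is generated by $[s,g]$, and $(1+s)[s,g]=[s^2,g]\in(g-1)\bar M$. So $\bar M$ is cyclic over $\mathbb F_2[g]/(g^2-1)$ and has dimension at most 2. □

*Numerical examples.* The discriminants $-1015$, $-1595$ and $-1780$ belong to case A, with $h(\mathbb Q(\sqrt{145}))=h(\mathbb Q(\sqrt{445}))=4$. So $k^2\ne k^3$, in agreement with [6]. By Corollary 2 and [2, Table 1], the same holds for $-2035$, $-2067$ and $-2072$.

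## 8. The Two Remaining Families

**Proposition 6.** *Suppose that $k$ is in case C with $\gamma=1$, or that $t=4$, $d_4<0$ and all $a_{ij}=1$. Then $G''=1$ if and only if $(*)$ holds.*

In both families $\Gamma$ acts trivially on $\Phi/\Phi^2$. For $t=4$, each $Q_i$ in (3) is a multiple $\lambda_i$ of the sum of the three monomials not involving $x_i$. Any three of the $\lambda_i$ have sum zero, so all of them vanish.

Thus $\Phi$ is powerful of rank 3. We use the following facts about a finitely generated powerful pro-2 group $S$; see [7, Chapters 2 and 3], [12] and [17].

- (P1) Squaring induces surjective homomorphisms $S^{2^n}/S^{2^{n+1}}\to S^{2^{n+1}}/S^{2^{n+2}}$, and $(S^{2^n})^2=S^{2^{n+1}}$.
- (P2) No closed subgroup has larger rank than $S$. If $s_1,\dots,s_r$ generate $S$, then $S=\langle s_1\rangle\cdots\langle s_r\rangle$.
- (P3) $[S',S]\subseteq(S')^4$ and $[S^{2^i},S^{2^j}]\subseteq(S')^{2^{i+j}}$.

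In both families $P^+=\langle Q_0\rangle$ and $\partial P=\langle\partial Q_0\rangle$. Put $y_0=y_{Q_0}$. The commutators $[c,\tau_i]$ span the plane $\ker y_0$ in $\Phi/\Phi^2$. The image of $M=G'$ in $\Phi/\Phi^2$ is a line, spanned by some $z\in M$ with $y_0(z)=1$.

So $\Phi/M\simeq\mathrm{Cl}_2(k)^2$ has type $(q,q')$, where $2\le q=2^{m-1}\le q'$. Choose $X,Y\in\Phi$ that map to a basis of $\Phi/M$, with orders $q'$ and $q$ respectively. By (P2),
$$M=\langle z\rangle\langle X^{q'}\rangle\langle Y^q\rangle.\tag{11}$$
Put $F=k^1\cap\mathbb R$, so that $\Gamma_F=\langle M,c\rangle$, and put $u=z^cz\in\Phi^2$.

### 8.1. Sufficiency of $(*)$.

Let $J$ be the normal closure of $u$ in $\Gamma$. The group $\Phi$ is generated by $z$ and the $[c,\tau_i]$, and $c$ inverts the latter. Lemma 4(b), applied to $\Gamma/J$, gives $\Phi'\subseteq J$.

Modulo $J^2[J,\Gamma]$, the group $J$ has order at most 2. If $\Phi'$ were nontrivial in this quotient, it would contain $u$, contradicting Lemma 4(b). Hence
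$$\Phi'\subseteq J^2[J,\Gamma].$$
Also $J'\subseteq[\Phi^2,\Phi^2]\subseteq(\Phi')^4\subseteq J^4$, so $J$ is powerful. From (11), (P3) and (P1) we get
$$G''\subseteq[\Phi^q,\Phi]\subseteq(\Phi')^q\subseteq J^{2q}[J^q,\Gamma].$$

Now assume $(*)$, that is, $h_2(F)\mid q$. The endomorphism $1+c$ of $\mathrm{Cl}_2(k^1)=G'/G''$ factors through $\mathrm{Cl}_2(F)$, so $u^q\in G''$. By (P1), the conjugates of $u^q$ generate $J^q$. Thus $J^q=J^{2q}[J^q,\Gamma]$, which forces $J^q=1$ and $G''=1$.

### 8.2. Necessity of $(*)$.

Assume that $G''=1$. Then $\Gamma$ is finite and $M$ is abelian.

*Step 1. Every element of $c\Phi$ is conjugate to some $cz^e$.*

Put $\Phi_n=\Phi^{2^n}$ and $s_i=c\tau_i$. The group $\Phi_n/\Phi_{n+1}$ is central in $\Gamma/\Phi_{n+1}$, and it is spanned by $z^{2^n}$ and the $s_i^{2^{n+1}}$. Conjugation by $s_i^{2^n}$ multiplies $c$ by $s_i^{2^{n+1}}$ and is trivial on $\Phi/\Phi_{n+1}$. The claim follows modulo $\Phi_n$ by induction on $n$.

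For elements of $cM$, the conjugating element normalizes $\Gamma_F$. So every element of $\mathrm{Cl}_2(F)$ is conjugate to a power of $z$ under the normalizer of $\Gamma_F$. This 2-group is then transitive on the nonzero elements of $\mathrm{Cl}_2(F)/\mathrm{Cl}_2(F)^2$. Hence $\mathrm{Cl}_2(F)$ is cyclic, generated by $z$.

Choose a conjugate $\tau=cz^e$ of $\tau_t$. Then $z^e$ is trivial in $\mathrm{Cl}_2(F)$, so $(*)$ holds unless $2q\mid e$. We assume $2q\mid e$ and derive a contradiction. By Lemma 2, $h(L^+)$ is even. Hence $d_t\ne-4$, by (10) if $t=3$ and by $a_{14}=1$ if $t=4$. So $\sqrt{-1}\notin\Omega$, and $(E_L:E_{L^+})$ is odd.

*Step 2. We have $h_2(L^+)=2$.*

The group $\mathrm{Cl}_2(L^+)$ is generated by any $h\in\Phi$ with $y_0(h)=1$. Taking $h=(\tau_1\tau_2)^2$ shows that $\tau_1$ inverts it. If $t=4$, we may also take $h=\varphi_1^2$, which commutes with $\tau_1$, and the claim follows.

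Let $t=3$, and suppose that there is an unramified surjection $\chi_0:\Phi^+\to\mathbb Z/4$. Since $\tau_1$ commutes with $\varphi_1$, the value $\chi_0(\varphi_1)$ is even.

We first show that $\Phi/\Phi^4\simeq(\mathbb Z/4)^3$. Pull back $D_8\to D_4$ along the map attached to $x_ix_j$. The resulting class vanishes at all inertia elements, so $o_1+o_2+o_3=0$ by (1). By (1) and (9), the classes $\xi_1$ and $\xi_3$ have $(o_1,o_2,o_3)=(0,1,1)$ and $(1,1,0)$. So our class is a combination of $\xi_1$ and $\xi_3$. These vanish on $\Phi$, since $B_0$ is elementary abelian, whereas our class restricts to $y_{ij}\cup y_{ij}$. Thus each $y_{ij}$ lifts to $\mathbb Z/4$, as required.

In $\Phi/\Phi^4$ write $u=2u'$. Since $\chi_0(u)=2$, we have $y_{12}(u')=1$. On the other hand, $y_{12}(\varphi_1)=0$ and $y_{23}(\varphi_1)=1$. So there is a character $\chi:\Phi\to\mathbb Z/4$ with $\chi(u')=0$ and $\chi(\varphi_1)=1$. It kills $u$, hence $\chi^c=-\chi$.

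Consider the group of matrices
$$\begin{pmatrix}1&r&*\\0&1&s\\0&0&\pm1\end{pmatrix}$$
over $\mathbb Z/4$, and its subgroup $Z\simeq\mathbb Z/4$ given by the corner entry. Map $\Phi^+$ to the quotient by $Z$, sending $c$ to $\operatorname{diag}(1,1,-1)$ and $h\in\Phi$ to the unipotent matrix with $(r,s)=(\chi_0(h),\chi(h))$. Inertia elements have $r=0$ and last entry $-1$, so they lift to involutions.

By Proposition 1, commuting elements of $\Phi$ have commuting lifts. Now $z$ and $\varphi_1^2$ lie in $M$, because the prime of $k$ above $p_1$ has principal square. But their lifts have commutator $2\chi_0(z)\chi(\varphi_1)-2\chi_0(\varphi_1)\chi(z)=2$. This contradiction proves the claim.

*Step 3. The multiplier of $G$ and the module $M/M^2$.*

Let $W$ be the free pro-2 product of the groups $\langle\tau_i\rangle$. Let $R\subseteq W^2$ be the kernel of $W\to\Gamma$, and let $W_0$ be the preimage of $G$; it is free of rank $t-1$. By Lemma 1, $R$ is normally generated by the $[\tau_i,\varphi_i]$, for any lifts of the $\varphi_i$. Since $\tau_i$ inverts $[\tau_i,\varphi_i]$, the group $W$ acts trivially on $R/R^2[R,W_0]$.

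Lift $\tau$ to a conjugate of $\tau_t$ in $W$, and $z$ to an element of $W_0'$. Then $\tau z^{-e}$ lifts $c$, and
$$\theta=(\tau z^{-e})^2=(z^\tau)^{-e}z^{-e}\in R\cap(W_0')^2.$$

We claim that $\theta$ generates the Schur multiplier $H_2(G)=(R\cap W_0')/[R,W_0]$. This group is a direct summand of $R/[R,W_0]$. So every quadratic character $f$ of $H_2(G)$ extends to $R$ and defines a central extension $\tilde\Gamma$ of $\Gamma$. If $f(\theta)=0$, all inertia elements lift to involutions in $\tilde\Gamma$. Proposition 1 for $k/\mathbb Q$ then gives $f=0$, which proves the claim.

Hence $M=W_0'/\langle\theta\rangle[R,W_0]$. If $t=4$, then $R\subseteq W_0^2$ shows that $M$ maps onto $W_0'/(W_0')^2[W_0',W_0]$, the trivial module $\mathbb F_2^3$.

If $t=3$, then $\varphi_i\in W_0^2$, so $R\subseteq W_0^4(W_0')^2[W_0',W_0]$. Thus $M$ maps onto
$$W_0'/(W_0')^2[W_0',W_0,W_0]\simeq\mathbb F_2[T_1,T_2]/(T_1,T_2)^2,$$
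where the generators of $W_0$ act as $1+T_1$ and $1+T_2$.

By (P2), these quotients equal $M/M^2$. In both cases $\Phi$ acts trivially on $M/M^2$, and the coinvariants of $\bigwedge^2(M/M^2)$ have dimension at least 2. In particular,
$$H_2(M)={\textstyle\bigwedge^2}M\text{ is not a cyclic $G$-module.}\tag{12}$$

*Step 4. For $U=\langle M,X\rangle$, the map $H_2(U)\to H_2(G)$ is surjective.*

Since $\Omega$ has odd class number and is unramified over $k$, class field theory gives isomorphisms
$$H_2(\Gamma_K)\simeq E_K/N_{\Omega/K}E_\Omega\qquad(k\subseteq K\subseteq\Omega),\tag{13}$$
cf. [15] and [9]. They respect the Galois action, and corestriction corresponds to the norm. In particular $|H_2(G)|\le2$, and we may assume that equality holds.

Take $\tilde\Gamma$ as in Step 3, with kernel $\langle\theta\rangle$, and mark preimages by a tilde. We must show that $\theta\in\tilde U'$. As $\theta\in\tilde\Phi^2$, the proof of Lemma 3(a) shows that $\tilde\Phi$ is powerful.

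The quotient of $\tilde\Phi^+$ by the conjugates of $\tau$ is cyclic, generated by $z$. Modulo $z^e$ it is $\mathrm{Cl}_2(L^+)$. Since $4\mid e$, Step 2 shows that it has order 2. The transfer $\tilde\Phi^+\to\tilde\Phi/\tilde\Phi'$ factors through this quotient and sends $z$ to $z^\tau z$. Hence $(z^\tau z)^2\in\tilde\Phi'$.

Now work modulo $\tilde U'$. Then $\theta=(z^\tau z)^{-e}\in(\tilde\Phi')^q$. Since $\tilde\Phi=\langle\tilde U,Y\rangle$ and $Y^q\in\tilde U$, the abelian group $\tilde\Phi'=[\tilde U,Y]$ is killed by
$$(1+Y)(1+Y^2)\cdots(1+Y^{q/2}).$$
By (P3), this operator agrees with the $q$th power map modulo $(\tilde\Phi')^{2q}$. So $(\tilde\Phi')^q=1$ and $\theta=1$, as required.

*Step 5. The contradiction.*

We use a standard property of Minkowski units, cf. [9]. Let $K/k$ be a normal subextension of $\Omega/k$, and suppose that a unit of $K$ has norm $-1$ to $k$. Since $-1$ is not a square in $K$, this unit generates a free $\mathbb F_2[\operatorname{Gal}(K/k)]$-submodule of $E_K/E_K^2$. Comparing dimensions gives
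$$E_K/E_K^2\simeq\mathbb F_2[\operatorname{Gal}(K/k)],\tag{14}$$
and the units of norm $+1$ correspond to the augmentation ideal. By (12) and (13), every unit of $k^1$ therefore has norm $+1$ to $k$.

Now let $K$ be the fixed field of $U$. By Step 4 and (13), it satisfies (14). By (11) and Step 3, the space $\bar U=U/U^2$ has basis $z,X,Y^q$, and $Y^q$ spans the kernel of $\bar U\to\Phi/\Phi^2$. Consider the equivariant map
$$f:E_K\to H_2(U)\to{\textstyle\bigwedge^2}\bar U.$$

Choose $Q\in P$ with $y_Q(z)=0$ and $y_Q(X)=1$. As $\chi_{Q_0}$ is unramified, Proposition 1 shows that $y_0\cup y_Q$ vanishes on $H_2(\Phi)$. Its commutator form takes the value 1 on $z\wedge X$ and vanishes on $Y^q\wedge\bar U$. Hence $f(E_K)\subseteq Y^q\wedge\bar U$. The group $G$ acts trivially on this subspace, so by (14) the map $f$ kills every unit of norm $+1$.

On the other hand, $z\wedge Y^q\in H_2(M)$ is the image under (13) of a unit $\eta$ of $k^1$. Then $f(N_{k^1/K}\eta)=z\wedge Y^q\ne0$, although $N_{k^1/K}\eta$ has norm $+1$ to $k$. This contradiction completes the proof of Proposition 6, and with it the proofs of Theorems 1 and 2. □
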